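# Sampling Trajectories of Every Quadratic Map Quickly in Parallel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a typical trajectory of the quadratic map, of length $t$ and given to $b$ bits, can be sampled by polynomially many processors in parallel time $O(\log^4t\,\log\log t+\log t\,\log b)$. The bound is uniform in the parameter of the map and in the noise level $\delta$, which may be zero. Machta gave numerical evidence for a time that is linear in $\log t$ and polynomial in $\log(1/\delta)$, using an algorithm whose time scale diverges where the Lyapunov exponent vanishes. Here the dependence on accuracy falls to $\log\log(1/\delta)$ and the Lyapunov exponent plays no role. The first stage of our algorithm already proves Machta's scaling, for every parameter and initial point.

## I. Introduction

A process has little history dependence, in a computational sense, if a parallel computer can produce a typical history in far fewer steps than the history contains. Machta [1] applied this test to the map $y\mapsto ry(1-y)$. For $r<1$ the map is a contraction. For $1\le r\le4$ the substitution $x=r(1/2-y)$ turns it into

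$$f(x)=x^2+c,\qquad c=r/2-r^2/4\in[-2,1/4],\tag{1}$$

and turns the unit interval into $I=[-r/2,r/2]$. A typical pseudotrajectory of accuracy $\delta$ is a sample of the process

$$X_{n+1}=f(X_n)+\xi_{n+1},\qquad 0\le n<t,\tag{2}$$

where the $\xi_n$ are independent and uniform on $[-\delta,\delta]$, with $0\le\delta\le1/2$. A trajectory that leaves $[-3,3]$ tends to infinity, and we stop it when it leaves.

As in Ref. [1], the computer is a randomized PRAM [2]. One step is an arithmetic operation, comparison or rounding on rational numbers of polynomial length. The inputs $c$ and $\delta$ are rational. An algorithm *samples to $b$ bits with error $\varepsilon$* if its output can be coupled to the process (2) so that, with probability at least $1-\varepsilon$, the two have the same length and differ by at most $2^{-b}$ at every time. This is a condition on the law of the entire path.

**Theorem 1.** *Let $X_0$ be uniform on $I$ and $b\ge2$. For every $c\in[-2,1/4]$ and $\delta\in[0,1/2]$, the process (2) can be sampled to $b$ bits with error $O(1/t)$ in parallel time*

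$$O(\log^4t\,\log\log t+\log t\,\log b)$$

*using $O(t^{12}\log^3t)$ processors.*

**Theorem 2.** *Let $\delta\in(0,1/2]$, $L=1+\log(1/\delta)$ and $b\ge L$. Let $X_0$ be uniform on $I$, or any given rational point of $[-3,3]$. For every $c\in[-2,1/4]$, the process (2) can be sampled to $b$ bits with error $2^{-b}$ in expected parallel time*

$$O\big((L\log L+\log b)\log t\big)$$

*using $O(t^{12}\log(t/\delta))$ processors.*

All implied constants are absolute. Any error $\varepsilon$ can be reached in Theorem 1 by increasing $t$ to order $1/\varepsilon$ and truncating the output.

Resolving the noise takes $b$ of order $L$. Theorem 2 therefore establishes the scaling that Ref. [1] inferred from simulations, and Theorem 1 improves the dependence on $L$ exponentially. Each step of our PRAM has Boolean circuits of polynomial size and polylogarithmic depth, so Theorem 1 gives an RNC sampler in the size $tb$ of the output. For comparison, the annealing stage of Ref. [1] alone takes of order $(L/\lambda)^2$ steps, where $\lambda$ is the Lyapunov exponent.

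Reference [1] approaches the invariant distribution by a warm-up from a uniform point. Here a warm-up of any length is counted as part of the trajectory. We neither assume nor prove anything about mixing.

We know of no earlier proof of Machta's scaling. Newton's method combined with parallel prefix evaluates nonlinear recursions [3]. Gonzalez *et al.* [4] obtain time $O(\log^2t)$ in this way for predictable systems, and show that the problem is badly conditioned for chaotic ones. Vargas *et al.* [5] free the initial condition and report nearly optimal parallel scaling for the Lorenz system. Their convergence analysis is local and does not determine the law of the output, which matters because shadowing orbits can be atypical [6]. Neal's parallel simulation of Markov chains [7] needs rapid coalescence. Discretizing phase space at the scale of the noise, as in the space bounds for invariant measures of Ref. [8], takes at least $1/\delta$ cells, exponentially many in $L$.

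Section II describes how to correct an approximate trajectory in parallel. Section III builds segments and welds them together without changing their law. Section IV assembles the algorithm, and Sec. V proves the theorems. Logarithms are to base two. We take $t$ to be a power of two exceeding an absolute constant, use sup norms, and put $\kappa=t^{-5}$.

## II. Newton refinement of pseudotrajectories

This section adapts the shadowing methods of Hammel, Yorke and Grebogi [9] and Chow and Palmer [10], parallelized as in Ref. [3]. The correction $v_0,\dots,v_n$ to an approximate trajectory satisfies equations of the form

$$v_{j+1}=\alpha_jv_j+\gamma_jv_j^2+\rho_j\quad(0\le j<n),\qquad v_m=\rho_*,\tag{3}$$

where $0\le m\le n\le t$. We call $m$ the *pin*.

Let $A$ be the linear map that sends $v$ to the differences $v_{j+1}-\alpha_jv_j$ followed by $v_m$. It is inverted by solving forward and backward from the pin. Suppose $|\alpha_i\cdots\alpha_{j-1}|$ is at most $G$ for $m\le i\le j$, and at least $1/G$ for $i\le j\le m$. Then every entry of $A^{-1}$ has modulus at most $G$, so

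$$\|A^{-1}\|\le2tG.\tag{4}$$

**Lemma 1.** *Suppose $\|A^{-1}\|\le H$, $|\gamma_j|\le\gamma$, $|\rho_j|,|\rho_*|\le\rho$, and $16H^2\gamma\rho\le1$. Then Eq. (3) has exactly one solution with $\|v\|\le2H\rho$. It is a $2H$-Lipschitz function of $(\rho_j,\rho_*)$. It can be computed within $2^{-b}H\rho$ in time $O(\log t\log b)$ by $O(t)$ processors.*

*Proof.* The map $v\mapsto A^{-1}\big((\gamma_jv_j^2+\rho_j)_j,\rho_*\big)$ preserves the ball of radius $2H\rho$ and has Lipschitz constant at most $4H^2\gamma\rho\le1/4$ there. This gives the first two assertions.

On the ball of radius $4H\rho$, the Jacobian of Eq. (3) has an inverse of norm at most $2H$. Start Newton's method at $0$ and measure its error $e$ in units of $2H\rho$. Initially $e\le1$, and one iteration replaces $e$ by at most $e^2/4$. Hence $O(\log b)$ iterations suffice, even if each iterate is rounded within $2^{-b-2}H\rho$. An iteration solves two linear recurrences, which takes time $O(\log t)$ by parallel prefix [11]. ∎

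For a sequence $y$, write

$$P_y(i,j)=\prod_{i\le l<j}2|y_l|,\qquad E_j(y)=\max_{0\le i\le j}P_y(i,j)\ge1.$$

Thus $E_j$ is the largest factor by which an earlier error has grown at time $j$. The numbers $P_y(0,j)$ and $E_j(y)$ are also computed by parallel prefix.

**Lemma 2.** *Let $n\le t$. Suppose $y_0,\dots,y_n$ and $e_0,\dots,e_n\in(0,1]$ satisfy, for $j<n$,*

$$e_{j+1}\ge2|y_j|e_j,\qquad e_j\le\kappa|y_j|,\qquad|f(y_j)+\xi_{j+1}-y_{j+1}|\le e_{j+1}.$$

*If $|x_0-y_0|\le e_0$ and $x_{j+1}=f(x_j)+\xi_{j+1}$, then for $i\le j\le n$,*

$$|x_j-y_j|\le4te_j,\qquad P_x(i,j)=\big(1+O(t^{-3})\big)P_y(i,j).$$

*The $x_j$ can be computed to $b\ge\log t$ bits in time $O(\log t\log b)$.*

*Proof.* The variables $v_j=(x_j-y_j)/e_j$ obey Eq. (3) with $m=0$, $|\alpha_j|=2|y_j|e_j/e_{j+1}\le1$, $\gamma_j=e_j^2/e_{j+1}\le\kappa/2$ and $\rho=1$. Apply Lemma 1 with $H=2t$. For $j<n$ it gives $|x_j/y_j-1|\le4t\kappa$, which implies the estimate on products. ∎

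## III. Segments and welds for pseudotrajectories

Following Ref. [1], we weld segments onto anchor points. Our segments have variable length. A segment ends when the amplified noise reaches a fraction $\kappa$ of the *distance to the critical point*. Only polynomially many anchors are then needed. However, a segment may be as long as $t$, so it must itself be built in parallel.

In this section $\delta>0$ and $\Gamma=\kappa/(2\delta)$. Let $W$ be the floating-point grid

$$W=\{\pm2^l(1+i\kappa^2):\ l,i\in\mathbb Z,\ 0\le i<\kappa^{-2}\}\cap\{w:\ \kappa^2\delta/4\le|w|\le4\}.$$

It has $O(t^{10}\log(t/\delta))$ points and cuts $[-3,3]$ into *cells*. The cell containing $x$ has length between $\kappa^4\delta/8$ and $\kappa^2\max(|x|,\delta)$.

### Guides

Call an index $j$ of a sequence $y$ *$\Gamma$-safe* if $|y_j|\le4$ and $E_j(y)\le\Gamma|y_j|$. A *$(T,\Gamma)$-guide from $z$* is a rational sequence $y_0=z,\dots,y_N$ such that

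- $|y_{j+1}-f(y_j)|\le\delta/t^3$ for $j<N$, and
- $N$ is the first index that is unsafe or equal to $T$.

We use the same terms with other thresholds in place of $\Gamma$. If $\Gamma<1/4$, no index is safe and a guide is a single point. Otherwise $L\ge5\log t$, and we tabulate guides by doubling their length. Tabulating solutions over a grid of initial values goes back to Nievergelt [12]. What must be shown here is that a coarse grid suffices.

**Lemma 3.** *Let $\Gamma\ge1/4$. After a precomputation taking time $O(L\log L\log t)$ on $O(t|W|)$ processors, a $(T,\Gamma)$-guide from any $z$, with $T\le t$, can be found in time $O(L\log L)$ on $O(t)$ processors.*

*Proof.* For $0\le k\le\log t$, put $\Gamma_k=8^{-k}t^3\Gamma$. We construct a procedure of level $k$ that returns $(2^k,\Gamma_k)$-guides, and store its output for all $w\in W$. Level $0$ takes at most one step of the map. Truncating the output of level $\log t$ gives the required guide.

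At level $k\ge1$, start from $y_0=z$. Extend the sequence as follows until it contains a $\Gamma_k$-unsafe index or reaches index $2^k$, and then truncate it.

The current last point $y_n$ is safe, so $1/\Gamma_k\le|y_n|\le4$. Round it toward zero to $w\in W$, and fetch the stored guide $w_0=w,\dots,w_N$ of level $k-1$. Put

$$e_j=\max\{\kappa^2|w|P_w(0,j),\ \kappa E_j(w)/\Gamma_{k-1}\}.\tag{5}$$

Let $J$ be the first index with $e_J>\kappa|w_J|$, or $J=N$ if there is none. Since $1/\Gamma_{k-1}\le|w|\le4$, we have $J\ge1$. Also $|y_n-w|\le e_0$, $e_j\ge2\delta/t^3$, and $e_{j+1}=\max(2|w_j|e_j,\kappa/\Gamma_{k-1})$. So Lemma 2 applies up to index $J$, with zero noise.

Use it to compute $f^j(y_n)$ within $\delta/(10t^3)$ for $1\le j\le J$, and append these values. They meet the tolerance required of a guide. They also satisfy $|y_{n+j}-w_j|\le5te_j$, so corresponding products along $y$ and $w$ agree within a factor of two.

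There are three kinds of extension.

(i) $e_J\le\kappa|w_J|$. Then $J=N$ and $E_N(w)\le\Gamma_{k-1}|w_N|$, so either $N=2^{k-1}$ or $|w_N|>4$. The first alternative occurs at most twice. In the second, $|y_{n+J}|>3$, so the following point exceeds $4$ and at most one more extension is made.

In the other two cases $e_J>\kappa|w_J|$, and therefore $|y_{n+J}|\le2e_J/\kappa$.

(ii) The second term attains the maximum in Eq. (5) at $J$. Then

$$|y_{n+J}|\le 4E_{n+J}(y)/\Gamma_{k-1}<E_{n+J}(y)/\Gamma_k.$$

The index is unsafe and the procedure stops.

(iii) The first term attains the maximum. Then

$$|y_{n+J}|\le4\kappa\,|y_n|\,P_y(n,n+J).$$

After $l$ consecutive extensions of this kind, ending at index $n'$, multiplying these inequalities gives $|y_{n'}|\le4(4\kappa)^lE_{n'}(y)$. This index is unsafe once $4(4\kappa)^l<1/\Gamma_k$.

Hence there are $O(L/\log t)$ extensions, each taking time $O(\log t\log L)$. The tables for the $\log t$ levels are built one after another. ∎

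### Segments

Suppose $X_n=z\in[-3,3]$ with $n<t$. From the leading bits of $z$, read off a rational $\bar z\in[-3,3]$ within $\delta/8$ of $z$. Compute a $(t-n-1,\Gamma)$-guide $y_0,\dots,y_N$ from $f(\bar z)$. Only then draw the noise, and set

$$x_{-1}=z,\qquad x_j=f(x_{j-1})+\xi_j\quad(0\le j\le N).$$

This *segment* is a sample of $X_{n+1},\dots,X_{n+N+1}$, and its length does not depend on its noise. Lemma 2 applies with $e_j=2\delta E_j(y)$ for every value of the noise, and computes the segment.

Call the segment *final* if it reaches time $t$ or if $|x_N|>3$. If it is not final, then $N$ is unsafe and

$$e_N>\kappa|y_N|.$$

Indeed, otherwise we would have $|y_N|>4$, and Lemma 2 would give $|x_N|>3$. It follows that $|x_N|\le2e_N/\kappa$. The cell containing $x_N$ therefore has length at most $2\kappa e_N$, which is small compared with the spread of $x_N$.

### Welds

A weld is a single Metropolis move, in the spirit of Neal's random-grid update [7]. Let $i$ be the first index with $E_N(y)=P_y(i,N)$. Hold all noise variables except $\xi_i$ fixed, and write $x_N=\Phi(\xi_i)$. By Lemma 2, $\Phi$ is monotone on $[-\delta,\delta]$, with

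$$|\Phi'|=P_x(i,N)=\big(1+O(t^{-3})\big)E_N(y).\tag{6}$$

For a segment that is not final, let $Z$ be uniform on the cell containing $x_N$. Reject the move if $Z\notin\Phi([-\delta,\delta])$. Otherwise put $u=\Phi^{-1}(Z)$, and replace $\xi_i$ by $u$ with probability $\min(1,|\Phi'(\xi_i)/\Phi'(u)|)$. If the move is accepted, the segment now ends exactly at $Z$.

**Lemma 4.** *Attempting the weld leaves the law of the segment unchanged. The probability of a rejection is $O(t^{-3})$. The weld can be computed with one application of Lemma 1.*

*Proof.* Condition on the other noise variables. Then $x_N$ determines the segment and has density $1/(2\delta|\Phi'|)$ on $\Phi([-\delta,\delta])$. Proposing a uniform point in the same cell is symmetric, and the acceptance rule is the Metropolis rule for this density. Thus the law is preserved.

By Eq. (6), the density is $(1+O(t^{-3}))/e_N$. The probability that $x_N$ lies within $2\kappa e_N$ of an end of its range is $O(\kappa)$. In all other cases $Z$ is in the range and is accepted with probability $1-O(t^{-3})$.

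For $i\le j\le N$, the inequality $E_N\ge E_jP_y(j,N)$ forces $E_j=P_y(i,j)$. Hence $|\alpha_j|=1$ for $i\le j<N$ in the scaled equations of Lemma 2. Solve those equations on $i\le j\le N$ with the pin at $N$ and $\rho_*=(Z-y_N)/e_N$. Lemma 1 applies with $H=2t$, $\gamma=\kappa/2$ and $\rho=5t$. It gives a path $x'_i,\dots,x'_N=Z$, and we put $u=x'_i-f(x_{i-1})$. By uniqueness, $Z$ is in the range of $\Phi$ exactly when $|u|\le\delta$, and then $\Phi(u)=Z$. ∎

## IV. Full parallel algorithm

The first stage is the algorithm of Theorem 2.

1. If $\Gamma\ge1/4$, build the tables of Lemma 3.
2. For every time $0<n<t$ and every cell, draw an independent uniform *anchor* in that cell.
3. In parallel, generate a segment from $X_0$ and from every anchor, each with its own noise. For each segment that is not final, attempt a weld to the anchor belonging to its last time and cell. An accepted weld defines a pointer to that anchor.
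4. Follow the pointers from $X_0$ by pointer jumping [11], and concatenate the segments met. If the last segment is final, output the result, stopped at its first exit from $[-3,3]$. If the last weld was rejected, repeat steps 2–4 from the end of that segment with fresh random numbers.

One pass through steps 2–4 is a *round*. For Theorem 1, put

$$M=2^{400\log^3t},\qquad H=4tM,\qquad\delta_1=H^{-4}.\tag{7}$$

If $\delta\ge\delta_1$, run step 1 and one round, to $\max(b,L,\log t)$ bits. If $\delta<\delta_1$, sample at the larger noise level $\delta_1$ and then exchange the noise:

5. Run step 1 and one round with noise level $\delta_1$, from a uniform initial point, to precision $\delta_1/t$. Call the output $\tilde Y$.
6. Draw $q_0,\dots,q_t$ independently and uniformly from the multiples of $t^{-3}$ in $[1,2)$. Let $m$ maximize $q_mP_{\tilde Y}(0,m)$. The weights serve to break near ties.
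7. Draw the noise $\xi_1,\dots,\xi_t$ of Eq. (2), and draw $U$ uniformly from $[-\delta_1,\delta_1]$. Solve Eq. (2) subject to $X_m=\tilde Y_m+U$, using $O(\log b)$ Newton iterations started at $\tilde Y$. Output $X$.

The algorithm of Theorem 1 halts with arbitrary output if its one round ends in a rejection. It does the same if $\tilde Y$ was stopped, or if step 7 meets a singular Jacobian or an iterate of norm greater than $4$. These events are included in its error.

## V. Validity and complexity

Three things must be shown. The first stage has the right law and running time. The equations in step 7 are well conditioned with high probability, whatever the parameter. Finally, their solution has the right law.

### The first stage

*Proof of Theorem 2.* Suppose first that the segments and welds are computed exactly. Reveal the random numbers in the order in which the selected path uses them. Each segment has fresh noise. The anchors at its last time have not yet been examined, because time increases strictly along the path. By Lemma 4, given everything revealed earlier, the segment after its attempted weld has the law of the next $N+1$ steps of Eq. (2). The same holds for a segment begun after a rejection. The concatenation therefore has exactly the required law.

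A path contains at most $t$ segments, so a round ends in a rejection with probability $O(t^{-2})$. The expected number of rounds is bounded.

Now compute the segments and welds to $b'$ bits, truncating the random numbers accordingly. The guides are unchanged, since they come from finite rational computations. By Lemma 1, all other quantities change by at most $(t/\delta)^{O(1)}2^{-b'}$. A decision changes only if a compared quantity lies this close to its threshold. There are three types of comparison.

- Trajectory points are compared with points of $W$, which include $\pm3$. They have densities at most $1/(2\delta)$.
- The proposed noise $u$ is compared with $\pm\delta$. The anchor has density at most $8/(\kappa^4\delta)$. In the proof of Lemma 4, $|x'_j-y_j|\le20t^2e_j$, so $|dZ/du|\le2E_N\le1/\delta$. Thus $u$ has density at most $(t/\delta)^{O(1)}$.
- The acceptance ratio is compared with an independent uniform number.

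So some decision on the selected path changes with probability at most $(t/\delta)^{O(1)}2^{-b'}$. Starting a round from an approximation to its initial point changes the law of the next step by a similar amount in total variation. Taking $b'=b+O(\log(t/\delta))$ makes the error at most $2^{-b}$.

If $\Gamma\ge1/4$, then $b'=O(b)$. Step 1 takes time $O(L\log L\log t)$, and a round takes time $O(L\log L+\log t\log b)$. If $\Gamma<1/4$, every segment is one step long and no Newton iteration is needed, so a round takes time $O(\log t)$. There are $O(t|W|)$ anchors, each using $O(t)$ processors. ∎

### The conditioning of step 7

For $x\in I$, write $x_n=f^n(x)$ and $D_n=|(f^n)'(x)|$. In view of Eq. (4), a pin near the maximum of $D_n$ works unless $D_n$ falls very far and then recovers. The next result shows that this is rare.

**Proposition 5.** *For every $c\in[-2,1/4]$, a uniform point $x\in I$ satisfies, with probability at least $1-32/t$,*

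$$D_k\ge\min(D_i,D_j)/M\qquad\text{for all }0\le i\le k\le j\le t.\tag{8}$$

We first treat orbits that stay away from the critical point. The next lemma is a finite-time form of the distortion argument of Denjoy and Schwartz [13]. It says that a contraction which lasts long enough is permanent.

**Lemma 6.** *Let $0<\eta\le1/t$, $\theta=\eta^8$ and $1\le m\le t$. Suppose that $|x_n|\ge\eta$ for $n\le m$, and that $D_n\le\theta/2$ for $m/3\le n\le m$. Then $D_n<1$ for all $n\ge m$.*

*Proof.* Call a time $n\le m$ *large* if $D_n\ge\theta$. The times $0$ and $1$ are large, and all large times are less than $m/3$.

For a closed interval $J$ with $x\in J\subset I$, put $J_n=\{|f^n(y)|:y\in J\}$. Choose $J$ maximal subject to the condition that the $J_n$ at large times lie in $[\eta/2,2]$ and have disjoint interiors. The condition holds for $\{x\}$ and passes to closures of increasing unions, so such a $J$ exists. Its length is at most $2$.

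*Distortion.* We claim that for $n\le m$ and $y\in J$,

$$|(f^n)'(y)|\le8D_n/\eta,\qquad\text{and hence}\qquad|f^n(J)|\le16D_n/\eta.\tag{9}$$

Argue by induction on $n$, using $|(f^n)'(y)|/D_n=\prod_{l<n}|f^l(y)/x_l|$. By disjointness, the large times contribute at most $\exp\int_{\eta/2}^2du/u=4/\eta$ to this product. At any other time $|J_l|\le16\eta^7$, so those times contribute at most $(1+16\eta^6)^t\le2$. This proves Eq. (9). It also shows that no $J_n$ with $n\le m$ contains $0$, so $|f^n|$ is injective on $J$.

*A near return.* Two of the $J_n$ at large times must meet. Suppose they do not. No endpoint of $J$ lies in $\partial I$, since otherwise $r/2\in J_0\cap J_1$. By maximality, each endpoint must then satisfy $|f^n|=\eta/2$ at some large time. These two times differ, by injectivity. The corresponding intervals both contain $\eta/2$, a contradiction.

Thus $J_i\cap J_{i+p}\ne\emptyset$ for some large times $i<i+p$. Since $f$ is even, $f^n(J)$ meets $f^{n+p}(J)$ for all $n>i$. By Eq. (9),

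$$|x_{n+p}-x_n|\le16(D_n+D_{n+p})/\eta\qquad(i<n\le m-p).\tag{10}$$

*Contraction.* Let $n_0$ be the last large time. Then $n_0>i$ and $\theta\le D_{n_0}\le\theta/(2\eta)$. The progression $n_0,n_0+p,\dots$ enters $[m/3,m]$, where $D_n\le\theta/2$. Since $(1-1/(2t))^t\ge1/2$, it has a first term $n_1<m/3$ with

$$D_{n_1+p}\le\Big(1-\frac1{2t}\Big)D_{n_1},$$

and this term satisfies $\theta/2\le D_{n_1}\le\theta/(2\eta)$.

Put $z=x_{n_1}$. Then $|(f^l)'(z)|\le2$ for $l\le p$, and Eq. (10) gives $|f^p(z)-z|\le16\eta^6$. On $B=[z-\eta^4,z+\eta^4]$, induction on $l\le p$ gives

$$|(f^l)'(y)|\le(1+4\eta^3)^l|(f^l)'(z)|\le4,\qquad|f^l(y)-f^l(z)|\le4\eta^4.$$

In particular $|(f^p)'|\le1-1/(4t)$ on $B$. Since $16\eta^6\le\eta^4/(4t)$, the map $f^p$ sends $B$ into itself. Therefore $D_n\le4D_{n_1}<1$ for all $n\ge n_1$. ∎

**Corollary 7.** *Let $0<\eta\le1/t$ and $i\le k\le j\le t$. If $|x_n|\ge\eta$ for $i\le n\le k$, then $D_k\ge\eta^{19\log t}\min(D_i,D_j)$.*

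*Proof.* Put $\mu=\min(D_i,D_j)$ and assume $D_k<\mu$. Start just after the last time in $[i,k]$ at which $D_n\ge\mu$. There $D_n\ge2\eta\mu$, and from there until $k$ we have $D_n<D_j$.

For any such $n<k$, the conclusion of Lemma 6 fails for the point $x_n$ with $m=k-n$. So there is a time $n'$ with $n+(k-n)/3\le n'\le k$ and $D_{n'}\ge\eta^9D_n$. Repeating this step reaches $k$ in at most $2\log t$ moves. ∎

The next lemma controls visits near the critical point. It uses binding periods, due to Benedicks and Carleson [14], and pullbacks of critical neighborhoods, as in Ref. [15]. Unlike those works, it places no condition on the critical orbit.

**Lemma 8.** *For every $c\in[-2,1/4]$ there is an $\eta\in[t^{-20\log t},1/t]$ for which one of the following holds.*

*(a) A uniform point $x\in I$ has $\min_{n\le t}|x_n|<\eta$ with probability at most $32/t$.*

*(b) $|(f^l)'(f(u))|\le\eta^{-2}$ for all $|u|\le\eta$ and all $l\ge0$.*

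*Proof.* Write $c_j=f^j(0)$ and $a_j=|(f^{j-1})'(c)|$. For $\sigma>0$, let $\ell(\sigma)$ be the least $j\in[1,t]$ with $t^2\sigma^2a_j>|c_j|$, or $t+1$ if there is none. For $|u|\le\sigma$ and $1\le j\le\ell(\sigma)$,

$$|(f^{j-1})'(f(u))|\le2a_j,\qquad|f^j(u)-c_j|\le2\sigma^2a_j.\tag{11}$$

This follows by induction on $j$, because the last bound is at most $2|c_j|/t^2$ when $j<\ell(\sigma)$, and $(1+2/t^2)^t\le2$.

*A criterion for (b).* Suppose $\sigma\le1/t$ and, for some $k$,

$$1\le k\le\ell(\sigma),\qquad|c_k|\le\sigma/2,\qquad4\sigma a_k\le1.\tag{12}$$

By Eq. (11), $f^k$ preserves $[-\sigma,\sigma]$, and $|(f^k)'(f(u))|\le4\sigma a_k\le1$ for $u$ in that interval. For $l<k$ we have $|(f^l)'(f(u))|\le2a_{l+1}\le\sigma^{-2}$. So (b) holds with $\eta=\sigma$.

Assume now that the lemma is false. Fix $s=t^{-10i-4}$ with $1\le i\le2+\log t$.

*A return of the critical orbit.* We show that some $k\in[1,t]$ satisfies

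$$|c_k|\le t^3s,\qquad a_k\le t^3/s,\qquad a_j\le t^2|c_j|/s^2\quad(1\le j<k).\tag{13}$$

Divide $[t^2s,2t^2s)$ into $t+1$ intervals of length $g=t^2s/(t+1)$. One of them, say $[R-g,R)$, contains no $|c_j|$ with $1\le j\le t$. Put $V=(-R,R)\subset I$.

Iterates of $f$ have negative Schwarzian derivative. Equivalently, $\psi=|h'|^{-1/2}$ is concave for each of their smooth inverse branches $h$ [13]. For a branch defined on $V$, concavity and positivity give

$$\psi(u)\ge\psi(v)/4\qquad(|u|\le R/2,\ v\in V).\tag{14}$$

Take an orbit that first enters $(-s,s)$ at time $n\le t$. Pull $V$ back along it by setting $h_0=\mathrm{id}$ and $h_{l+1}=\pm\sqrt{h_l-c}$, with signs chosen so that $h_l(x_n)=x_{n-l}$. This can be continued as long as $c\notin h_l(V)$.

If $h_n$ is defined, Eq. (14) gives $|h_n((-s,s))|\le16t^{-2}|h_n(V)|$. For fixed $n$, distinct branches have disjoint images in $I$. The points for which $h_n$ is defined therefore have total probability at most $16(t+1)/t^2\le32/t$.

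Since (a) fails for $\eta=s$, some orbit has $c\in h_{k-1}(V)$ with $1\le k\le n$. Then $c_k\in V$, which is the first part of Eq. (13). Moreover $h_{k-j}(c_k)=c_j$ and $|h'_{k-j}(c_k)|=a_j/a_k$ for $1\le j\le k$.

By Eq. (14) and concavity, $|h'_{k-1}|\le16/a_k$ between $x_n$ and $c_k$. Hence

$$s^2\le x_{n-k}^2=|h_{k-1}(x_n)-h_{k-1}(c_k)|\le32R/a_k.$$

So $a_k\le64t^2/s$, which gives the second part.

By the choice of $R$, the interval $(c_k-g,c_k+g)$ lies in $V$, and on it concavity gives $\psi\le2\psi(c_k)$. For $j<k$ the branch $h_{k-j}$ has no zero. Therefore $|c_j|\ge ga_j/(4a_k)$, so $a_j\le256(t+1)|c_j|/s^2$. This proves Eq. (13).

*The binding period doubles.* Put $s_+=t^4s$ and $s_-=t^{-6}s$.

If $k<\ell(s_+)$, then $s_+a_k\le|c_k|/(t^2s_+)\le t^{-3}$. Equation (12) then holds at $s_+$, contrary to our assumption. Thus $\ell(s_+)\le k\le t$.

By Eq. (13), $k\le\ell(s_-)$ and $s_-a_k\le t^{-3}$. If $k=\ell(s_-)$, then $|c_k|<t^2s_-^2a_k\le s_-/t$, and Eq. (12) holds at $s_-$. Thus $k<\ell(s_-)$.

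For $1\le j<\ell(s_+)$, apply Eq. (11) with $u=c_k$. It gives $|c_{k+j}|\ge|c_j|/2$ and $a_{k+j}\le4|c_k|a_ka_j\le4t^6a_j$. Consequently

$$t^2s_-^2a_{k+j}\le4t^{-14}|c_j|\le|c_{k+j}|.$$

It follows that

$$\ell(s_-)\ge\min\{t+1,\ k+\ell(s_+)\}\ge\min\{t+1,\ 2\ell(s_+)\}.$$

The numbers $\ell(t^{-10i})$, for $1\le i\le2+\log t$, thus lie in $[1,t]$ and at least double at each step. This is impossible. ∎

*Proof of Proposition 5.* Take $\eta$ from Lemma 8, so that $\eta^{20\log t}\ge1/M$. In case (a), apply Corollary 7.

In case (b), let $i<k<j$. Corollary 7 applies unless the orbit visits $(-\eta,\eta)$ during $[i,k]$. Let $n$ be the last such visit. Then $D_j\le\eta^{-2}D_{n+1}\le\eta^{-2}D_n$, which settles the case $k=n$. If $k>n$, Corollary 7 applied to $n+1\le k\le j$ gives $D_k\ge\eta^{2+19\log t}D_j$. ∎

### The law after step 7

It remains to show that exchanging the noise does not bias the trajectory. We do this by showing that it moves the initial point by a map that nearly preserves Lebesgue measure. Put $\zeta=2H\delta_1=2H^{-3}$.

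Fix the weights $q$. Call $x\in I$ *good* if its orbit avoids $0$ and satisfies Eq. (8), and if some index $m=m(x)$ satisfies

$$q_mD_m\ge(1+t^{-3})q_nD_n\qquad\text{for all }n\ne m.\tag{15}$$

For a given orbit, any two of the numbers $q_nD_n$ are within a factor $1+t^{-3}$ of each other with probability $O(t^{-3})$. By Proposition 5 and a union bound, a uniform $x$ is good with probability $1-O(1/t)$, averaged over $q$.

Let $x$ be good. Then $D_m\ge D_n/2$ for all $n$, so Eq. (8) gives

$$D_j/D_i\ge\frac1{2M}\quad(i\le j\le m),\qquad D_j/D_i\le2M\quad(m\le i\le j).\tag{16}$$

For a sequence $y$, let $A_y$ be the operator of Sec. II with $\alpha_n=2y_n$ and pin $m(x)$. By Eqs. (4) and (16), $\|A_x^{-1}\|\le H$. If $y$ is within $2\zeta$ of the orbit of $x$, then $\|A_y-A_x\|\le4\zeta$, and so

$$\|A_y^{-1}\|\le2H,\qquad\|A_y^{-1}-A_x^{-1}\|\le16/H.\tag{17}$$

The last column of $A_y^{-1}$ has entries $\pm P_y(0,n)/P_y(0,m)$. Since $32/H<t^{-3}/2$, Eqs. (15) and (17) show that *the rule of step 6, applied to any such $y$, selects $m(x)$*.

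Let $\sigma=(\sigma_1,\dots,\sigma_t;\sigma_*)$ have norm at most $\delta_1$. Lemma 1, with $\gamma=1$ and $\rho=\delta_1$, gives a unique sequence $X=T_\sigma(x)$ within $\zeta$ of the orbit of $x$ such that

$$X_{n+1}=f(X_n)+\sigma_{n+1},\qquad X_{m(x)}=x_{m(x)}+\sigma_*.$$

Let $\phi_\sigma(x)$ be its initial point.

**Lemma 9.** *Fix $q$ and $\sigma$. There is a coupling of two uniform points $x,x'\in I$ such that $x$ is good and $x'=\phi_\sigma(x)$, except with probability $\Pr(x\text{ is not good})+O(1/t)$.*

*Proof.* By Eq. (16), $|x_n|\ge1/(4M)=t/H$ for $n<m$. So $X_n$ and $x_n$ have the same sign at those times.

Suppose two good points have the same image under $\phi_\sigma$. They then have the same sequence $X$. Step 6 applied to $X$ selects the pin of each, so their pins agree. Their orbits coincide at the pin and have the same signs before it, so the two points are equal. Thus $\phi_\sigma$ is injective.

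Partition the good set into finitely many pieces according to $m$ and these signs. On each piece, $\phi_\sigma$ is the restriction of a smooth function: apply $f^m$, add $\sigma_*$, and then apply the inverse branches $u\mapsto\pm\sqrt{u-\sigma_{n+1}-c}$. Its derivative is

$$\prod_{n<m}\frac{x_n}{X_n}=1+O(H\zeta).$$

Restrict the uniform law to the good set and take its image under $\phi_\sigma$. By injectivity and change of variables, this measure has density $(1+O(H\zeta))/|I|$ on the image of the good set. That image lies within $\zeta$ of $I$. Since $H\zeta=O(1/t)$, a maximal coupling gives the result. ∎

*Proof of Theorem 1.* If $\delta\ge\delta_1$, then $L=O(\log^3t)$. The claim follows from the proof of Theorem 2, because one round succeeds with probability $1-O(1/t)$.

Let $\delta<\delta_1$. We make four couplings, each of which fails with probability $O(1/t)$.

First, by Theorem 2, $\tilde Y$ is within $\delta_1/t$ of a trajectory $Y$ that has a uniform initial point and independent noise $\omega$ of size $\delta_1$.

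Second, apply Lemma 9 conditionally on $(q,\omega)$. It gives a uniform point $x$, independent of $(q,\omega,\xi,U)$, such that $x$ is good and $Y=T_{(\omega;0)}(x)$. Then $\tilde Y$ is within $2\zeta$ of the orbit of $x$. Step 6 therefore selects $m=m(x)$, and $Y_m=x_m$.

Third, a shift by at most $\delta_1/t$ changes the law of $U$ by at most $1/t$ in total variation. So there is a variable $U'$, uniform on $[-\delta_1,\delta_1]$ and independent of $(x,q,\xi)$, with $\tilde Y_m+U=x_m+U'$.

When these three couplings succeed, Lemma 1 applies to step 7, with inverse bound $2H$ from Eq. (17), $\gamma=1$ and $\rho=3\delta_1$. Newton's method converges to the only solution within $6\zeta$ of $\tilde Y$. The sequence $T_{(\xi;U')}(x)$ is a solution within $3\zeta$ of $\tilde Y$, so it is the one computed. By the Lipschitz bound in Lemma 1, it is enough to draw $b+O(\log H)$ bits of each random input.

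Fourth, apply Lemma 9 conditionally on $(q,\xi,U')$. It couples the initial point of $T_{(\xi;U')}(x)$ to a uniform point that is independent of $\xi$. The trajectory from that point with noise $\xi$ has exactly the law (2).

Step 5 has $L=O(\log^3t)$ and works to $O(\log^3t)$ bits. It takes time $O(\log^4t\log\log t)$ on $O(t^{12}\log^3t)$ processors. Steps 6 and 7 take time $O(\log t\log b)$ on $O(t)$ processors. ∎

## VI. Conclusions

Typical trajectories of the quadratic map, with or without noise, can be generated in parallel time polylogarithmic in the number of bits needed to write them down. The same bound holds at chaotic parameters, in periodic windows, at tangent bifurcations and at the accumulation of period doubling. In Ref. [1] the divergence of the algorithm's time scale at zero Lyapunov exponent was read as a sign of complexity at the edge of chaos. Theorem 1 shows that the parallel time needed for sampling remains polylogarithmic there.

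The results concern sampling. They do not give a fast way to compute the orbit of a prescribed point under prescribed noise. The number of processors is polynomial but much larger than in Ref. [1], and we have not tried to minimize it or the power of $\log t$. The proofs use one-dimensionality both in the welds and in Proposition 5, and we leave open whether similar bounds hold for families such as the Hénon maps.
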